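\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\git}{/\!\!/}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\begin{document}
\title{\bf\boldmath Elliptic beta integrals of types $F_4$, $E_6$ and $E_7$\\
balanced by a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We evaluate elliptic hypergeometric integrals attached to the root systems $F_4$, $E_6$ and $E_7$ as products of elliptic gamma functions. The balancing condition sets the product of the parameters equal to a root of unity. The proof compares the integrals with terminating sums on a Zariski dense family of lines.
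\end{abstract}

\section{Introduction}\label{S1}
This paper is devoted to the integral
\begin{equation}\label{I}
I(t)=\frac{(p;p)_\infty^r(q;q)_\infty^r}{|W|}\int\Delta(z;t),\qquad
\Delta(z;t)=\frac{\prod_{i=1}^n\prod_{w}\Gamma(t_iz^w)}{\prod_{\alpha}\Gamma(z^\alpha)}
\end{equation}
for a simply connected group $G$ of type $F_4$, $E_6$ or $E_7$, with rank $r$ and Weyl group $W$. Here $\alpha$ runs over the roots, and $w$ runs with multiplicity over the weights of the representation $V_i$ in the table below. The symbol $\int$ denotes the average over the compact maximal torus when $|t_i|<1$, and its meromorphic continuation otherwise. For $|p|,|q|<1$ we write
\[
(x;p)_\infty=\prod_{a\ge0}(1-p^ax),\quad \theta(x;p)=(x;p)_\infty(p/x;p)_\infty,\quad
\Gamma(x)=\prod_{a,b\ge0}\frac{1-p^{a+1}q^{b+1}/x}{1-p^aq^bx}.
\]
The integral is symmetric in $t_1,t_2,t_3$ for $F_4$ and $E_7$. For $E_6$ it is invariant under the eight permutations preserving the partition $\{1,2\},\{3,4\}$. Let $M\subset\N^n$ be the union of the orbits, under these symmetries, of the vectors in the last column.
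\[
\begin{array}{c|c|c|l}
G&V_1,\ldots,V_n&\tau&\text{representatives of }M\\ \hline
F_4&26,\,26,\,26&t_1t_2t_3&200,\ 110,\ 300,\ 210,\ 220,\ 211,\ 221\\
E_6&27,\,27,\,27^*,\,27^*&t_1t_2t_3t_4&1010,\ 3000,\ 2100,\ 2020,\ 2011,\ 2210,\ 2121\\
E_7&56,\,56,\,56&(t_1t_2t_3)^2&110,\ 400,\ 310,\ 220,\ 211,\ 330,\ 321,\ 422,\ 332
\end{array}
\]
Thus $|M|=24$, $28$, $33$ respectively.

\begin{thm}\label{main}
If $\tau$ is a primitive cube root of unity, then
\begin{equation}\label{formula}
I(t)=2\,\Gamma(\tau)\,\Gamma(\tau^2)\prod_{\mu\in M}\Gamma(t^\mu).
\end{equation}
If $\tau$ is a primitive sixth root of unity, then $I(t)=0$.
\end{thm}

The one-variable elliptic beta integral is due to Spiridonov \cite{Sp}. Its extensions of types $A_n$ and $BC_n$ were proved by Rains \cite{Ra1}; see \cite{RW} for their history. A formula of type $G_2$, conjectured by Spiridonov--Vartanov \cite{SV1}, was proved by Ito--Noumi \cite{IN2}. To our knowledge it has remained open whether any other exceptional root system carries such an evaluation. Elliptic integrals on these root systems were introduced in \cite{SV2}, where they are evaluated only in degenerate limits. For $p=0$, the $F_4$ integral \eqref{I} was computed by Ito \cite{Ito}, and formulas of types $E_6$ and $E_7$ were conjectured by Okazaki--Smith \cite{OS}.

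Our purpose is to settle this question for $F_4$, $E_6$ and $E_7$, with both nomes arbitrary. In Section \ref{S2} we continue the integral meromorphically and introduce a family of two-dimensional reference tori. Section \ref{S3} treats the case $p=q=0$. In Section \ref{S4} we use $q$-difference relations to control the expansion of $I$ in powers of $p$, and to reduce it to a terminating sum on the reference tori. The poles of this sum are studied in Section \ref{S5}. Theorem \ref{main} is then deduced from Liouville's theorem in Section \ref{S6}.

Reducing insertions modulo $q$-differences is Aomoto's method \cite{Ao}; for its use on elliptic sums see \cite{IN1}. The idea of testing the coefficients of a $p$-expansion on a Zariski dense set is taken from Rains \cite{Ra2}. The zonotope reduction in Lemma \ref{window} is that of \v Spenko--Van den Bergh \cite{SvB}.

We remark that \eqref{I} is the superconformal index of a gauge theory, and that $\tau^6=1$ is its anomaly cancellation condition. Cho \cite{Cho} and Grinstein--Nolte \cite{GN} argued that these three theories have quantum modified moduli spaces. The monomials $t^\mu$, $\tau$, $\tau^2$, $\tau^3$ are the weights of the coordinates in their description, and Theorem \ref{main} is what one expects from a sum over the fixed points of the flavour symmetry on that space. This interpretation is not used in the proof. The value $\tau=-1$ and the group $E_8$ are not treated here.

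\section{Circuits and reference tori}\label{S2}
Let $P$ be the weight lattice, $Q^\vee$ the coroot lattice, $\rho$ the half sum of the positive roots, and $\vartheta$ the highest root, with $|\vartheta|^2=2$. Put $V=V_1\oplus\cdots\oplus V_n$ and $\pi=t_1\cdots t_n$. We label the numerator factors of $\Delta$ by $c=(i,w)$, and write $w_c=w$, $y_c=t_iz^w$. The multiset $\{w_c\}$ is stable under $w\mapsto-w$, and
\begin{equation}\label{index}
\sum_c w_c(\nu)^2=\sum_\alpha\alpha(\nu)^2=2h|\nu|^2,\qquad h=9,\ 12,\ 18 .
\end{equation}
The first and third power sums of the weights of each $V_i$ vanish. Since $\Gamma(qx)=\theta(x;p)\Gamma(x)$, the ratio $\Delta(zq^\gamma;t)/\Delta(z;t)$ for $\gamma\in Q^\vee$ is a quotient of theta functions. It follows from \eqref{index} that
\begin{equation}\label{ell}
\frac{\Delta(zq^\gamma;t)}{\Delta(z;t)}\ \text{ is multiplied by }\tau^{-6(\gamma,\nu)}\ \text{ under }(z,t)\mapsto(zp^\nu,tp^v),
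\end{equation}
for $\nu\in Q^\vee$ and $v\in\Z^n$ with $\sum v_i=0$. From the table one also checks that
\begin{equation}\label{power}
\sum_{\mu\in M}(\mu\cdot a)^j=\dim V_1\,\sum_{i=1}^na_i^j\qquad(j=1,2,3)\quad\text{if }\sum a_i=0 .
\end{equation}

A {\it circuit} is a minimal set of labels admitting a relation $\sum m_cw_c=0$ with coprime positive integers $m_c$. Its {\it degree} $\mu\in\N^n$ is defined by $\prod y_c^{m_c}=t^\mu$.

\begin{lem}\label{circuit}
The degree of a circuit satisfies $|\mu|\le8$ for $F_4$, and $|\mu|\le12$ for $E_7$. For $E_6$ it satisfies $|\mu|\le 8$ if $\mu_1+\mu_2=\mu_3+\mu_4$. In particular $t^\mu$ is never a power of $\tau^3$.
\end{lem}
\begin{pf}
The nonzero weights for $F_4$ form a root system $D_4$, whose root sublattices have index $1$ or $2$ in their saturations. A circuit therefore has at most five coefficients, each equal to $1$ or $2$. At least two equal $1$, because no root is twice a lattice vector.

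For $E_7$, the vectors $w_c+\beta/2$ are roots of $E_8$, where $\beta$ is a root orthogonal to $E_7$. Those belonging to a circuit are linearly independent, and $\sum m_c(w_c+\beta/2)=\frac12|\mu|\beta$. Hence $\frac12|\mu|$ is the order of $\beta$ modulo the lattice they span. By the Borel--de Siebenthal classification this order is at most $6$, and at most $4$ if the lattice has rank less than $8$. A circuit for $E_6$ with $\mu_1+\mu_2=\mu_3+\mu_4$ lifts, through $56=27+27^*+1+1$, to a circuit for $E_7$ with at most seven elements.
\end{pf}

\begin{lem}\label{cont}
$I(t)$ is meromorphic on $(\C^*)^n$. Its poles lie on the divisors $t^\mu\in p^{-\N}q^{-\N}$, where $\mu$ is the degree of a circuit.
\end{lem}
\begin{pf}
For $t$ in a bounded region write the integrand as $F/\prod_j(1-x_j)$. Here the $x_j$ are finitely many monomials $p^aq^by_c$, and $F$ is holomorphic on as large a neighbourhood of the compact torus as we wish. Fix $t^0$. If the equations $x_j=1$ have no common solution at $t^0$, some binomial in $t$ which is nonzero at $t^0$ lies in the ideal generated by the $1-x_j$. Repeating this step gives
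\begin{equation}\label{pf}
\frac1{\prod_j(1-x_j)}=\sum_S\frac{g_S(z,t)}{\prod_{j\in S}(1-x_j)},
\end{equation}
where the $g_S$ are Laurent polynomials in $z$ with rational coefficients regular at $t^0$, and each system $x_j=1$ $(j\in S)$ is solvable at $t^0$.

In the term $S$ we may translate the torus to any position where $|x_j|<1$ for $j\in S$. Such positions exist for $t=e^{-\varepsilon}t^0$, $\varepsilon>0$, and they exist for all $t$ if $S$ contains no circuit. They can be chosen at a distance bounded independently of the number of $x_j$, because only finitely many weights occur. A decomposition \eqref{pf} at a generic point has no circuits at all, which proves meromorphy. The decomposition at $t^0$ locates the poles.
\end{pf}

The same proof applies to any holomorphic $F$. It shows that the continued integral, multiplied by a fixed polynomial in $t$, depends continuously on $F$.

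From now on $\zeta$ denotes a root of unity of order $3$ or $6$. By the two lemmas $\tau=\zeta$ is not a polar divisor, so Theorem \ref{main} makes sense.

\medskip
We next define a torus $L_0$ of points $(z,t)$, parametrized by $(u,x)\in(\C^*)^2$. Put $D=x+x^{-1}$, $X_{2m+1}=x^{-m}+\cdots+x^m$ and $u_j=u^j+u^{-j}$.

{\it Type $F_4$.} Write the short roots as $\pm e_a\pm e_b$, and the long roots as $\pm2e_a$ and $\pm e_1\pm e_2\pm e_3\pm e_4$. Set
\[
t=(ux,\,u/x,\,u^{-4}),\qquad (z^{e_1},\ldots,z^{e_4})=(u,\,u^{-2}x^{-1},\,u^{-2}x,\,x^{-1}).
\]
The characters of $V_1$ and of the adjoint representation become
\begin{align*}
\chi_{26}&=D^2+2Du_1+D^2u_2+Du_3+u_4,\\
\chi_{52}&=2D^2+D^3u_1+(D^2+1)u_2+2Du_3+(D^2-1)u_4+Du_5 .
\end{align*}

{\it Type $E_6$.} Take the same $z$ in the subgroup $F_4$, and $t=(ux,\,1,\,u/x,\,u^{-4})$. Then $\chi_{27}=\chi_{26}+1$ and $\chi_{78}=\chi_{52}+\chi_{26}$.

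{\it Type $E_7$.} Use the torus of $SL_8/\{\pm1\}$, on which the weights are $(z_az_b)^{\pm1}$. Set
\[
t=(ux,\,u/x,\,u^{-3}),\qquad z=u^{3/2}\,(x,\,x^{-1},\,u^{-4},\,x^{-2},\,u^{-4}x,\,1,\,u^{-4}x^{-1},\,x^2).
\]
Then
\begin{align*}
\chi_{56}&=X_3X_5u_1+(X_7+X_3)u_3+X_3u_5,\\
\chi_{133}&=X_5^2+X_3^2-1+X_3(X_7+X_3)u_2+X_3X_5u_4+X_5u_6 .
\end{align*}

The following three properties are read off from these formulas.

\smallskip\noindent
(A) No root is trivial on $L_0$, and on $L_0$ one has
\begin{equation}\label{char}
\sum_cy_c-r-\sum_\alpha z^\alpha=\sum_{\mu\in M}t^\mu+\tau+\tau^2+\tau^3-\tau^6 .
\end{equation}

\smallskip\noindent
(B) Let $C$ be the set of labels with $y_c=1$ on $L_0$. Its weights generate $P$ and admit a relation with all coefficients positive. Denote by $\Lambda\subset M$ the set of degrees of the circuits in $C$.
\begin{itemize}
\item For $F_4$ the weights are $e_1+e_2$, $e_1+e_3$, $-e_1\pm e_4$, $-e_2-e_3$, and $\Lambda=\{221\}$.
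\item For $E_7$ they are the $z_az_b$ along the edges of the triangle $123$ and the pentagon $45678$, and $\Lambda=\{332\}$.
\item For $E_6$ they are the lifts of the five weights for $F_4$, and the three weights of $V_2$ which vanish on the torus of $F_4$. The latter sum to zero, and one of them is minus the sum of the former. So $\Lambda=\{2121,\,0300\}$.
\end{itemize}

\noindent
(C) The roots whose exponents in $(u,x)$ are proportional to a given vector form a Levi subsystem with all components of type $A$. Indeed, for $F_4$ it is contained in $A_2+A_1$. For $E_6$ and $E_7$ it is $A_4+A_2$ or has at most ten positive roots.

\smallskip
From (B) we obtain, for a holomorphic function $F$,
\begin{equation}\label{lead}
\prod_{\lambda\in\Lambda}(1-t^\lambda)\int\frac{F}{\prod_{c\in C}(1-y_c)}\quad\text{is holomorphic, and equals }F(z,t)\text{ on }L_0 .
\end{equation}
It suffices to take a monomial $F$. The integral is then a geometric series in the $t^\lambda$, because the relations of the circuits form a basis of the lattice of all relations.

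For $k\in\N^n$ we put $L_k=\{(z,q^{-k}t)\mid(z,t)\in L_0\}$, and call these the {\it reference tori}. On each of them $\tau$ depends on $u$ only.

\section{\boldmath The case $p=q=0$}\label{S3}
For a Laurent polynomial $g(z)$ put
\[
\la g\ra_0=\int g\,z^{-\rho}\,\frac{\prod_{\alpha>0}(1-z^\alpha)}{\prod_c(1-y_c)} .
\]
Then $H=\la z^\rho\ra_0$ is the value of $I$ at $p=q=0$. It is the Hilbert series of $Y=V\git G$. By comparing exponents one sees that $\la\ \ra_0$ annihilates
\begin{equation}\label{rel0}
z^{\sigma\lambda}-\sgn(\sigma)z^\lambda\quad(\sigma\in W),\qquad
z^\lambda\prod_{w_c(\nu)<0}(1-y_c)\quad\Big(\lambda(\nu)>\max_{\sigma\in W}(\sigma\rho)(\nu)\Big).
\end{equation}

\begin{lem}\label{window}
Modulo the $\C[t]$-span of \eqref{rel0}, one has $(1-\tau^6)z^\lambda\in\C[t]z^\rho$ for every $\lambda\in P$.
\end{lem}
\begin{pf}
Group the nonzero $w_c$ into pairs $\pm\beta$, and let $Z=\sum_\beta[-\frac12,\frac12]\beta$. This zonotope is $W$-invariant. In Bourbaki's numbering it has the vertex $3(\varpi_3+\varpi_4)$, $6\varpi_3$, $9\varpi_2$ for $F_4$, $E_6$, $E_7$. That vertex exceeds $\rho$ by a nonnegative combination of simple roots, so $\rho\in Z$.

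Let $\lambda\notin Z$. It lies in the relative interior of a proper face of $sZ$ for some $s>1$; let $\nu$ define this face. Then $\lambda=\sum a_\beta\beta$, with $a_\beta=\pm s/2$ if $\pm\beta(\nu)>0$ and $|a_\beta|<s/2$ otherwise. The second relation in \eqref{rel0} applies. Its other exponents lie in $sZ$ and have fewer coefficients equal to $\pm s/2$. By induction on $s$ and on the number of such coefficients, we are reduced to $\lambda\in Z$.

We may also assume that $\lambda$ is dominant and regular. Exactly $2h$ of the $w_c$ have $w_c(\vartheta^\vee)=1$, and none has a larger value. Hence $\lambda(\vartheta^\vee)\le h$. This forces $\lambda=\rho$ or $\lambda=\rho+\varpi$, where $\varpi$ is the highest weight of some $V_i$.

In the second case use \eqref{rel0} with $\nu=\vartheta^\vee$. Its first and last terms give $z^\lambda+\tau^6z^{\lambda-h\vartheta}\equiv(1-\tau^6)z^\lambda$. We claim that all other exponents are shorter than $\lambda$. This will finish the proof, since $\rho$ is the only shorter dominant regular weight.

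Let $\xi$ be a sum of $m$ of the $2h$ weights with $w_c(\vartheta^\vee)=-1$, and let a prime denote projection to $\vartheta^\perp$. Then
\[
|\lambda+\xi|^2-|\lambda|^2=2(\lambda',\xi')+|\xi'|^2-\tfrac12m(2h-m).
\]
The roots orthogonal to $\vartheta$ form $C_3$, $A_5$, $D_6$. In standard coordinates $\xi'=\sum k_a\epsilon_a$, with $|k_a|\le3,2,3$ and $\sum|k_a|\le\min(m,2h-m)$, while
\[
\lambda'=(4,2,1),\qquad \tfrac13(10,4,1,-2,-5,-8),\qquad(6,4,3,2,1,0).
\]
Here $|\epsilon_a|^2=\frac12$ for $C_3$, and for $A_5$ the other choice of $\varpi$ is symmetric. Thus $2(\lambda',\xi')+|\xi'|^2$ is at most the sum of the first $\min(m,2h-m)$ terms of the list
\[
\tfrac12(11,7,5),\qquad\tfrac13(26,22,16,14,10,8),\qquad(15,11,9,7,5,3),
\]
each entry being repeated $3$, $2$, $3$ times respectively. This sum is less than $\frac12m(2h-m)$ for $0<m<2h$.
\end{pf}

At a point of $L_0$, the functional $g\mapsto\sum_\sigma\sgn(\sigma)g(\sigma z)$ also annihilates \eqref{rel0}, by (B). Lemma \ref{window} therefore gives
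\begin{equation}\label{value}
\frac{\la g\ra_0}{H}=\frac{\sum_\sigma\sgn(\sigma)g(\sigma z)}{\sum_\sigma\sgn(\sigma)z^{\sigma\rho}}\qquad\text{on }L_0 .
\end{equation}

We use the following part of Schwarz's classification \cite{Sch}. If one summand $V_i$ is omitted from $V$, the ring of invariants is a polynomial ring, and the multidegrees of its generators are the $\mu\in M$ with $\mu_i=0$. There are $8$, $11$, $7$ generators respectively.

\begin{prop}\label{hilb}
Put $E=(1-\tau)(1-\tau^2)(1-\tau^3)\prod_{\mu\in M}(1-t^\mu)$. Then $H=(1-\tau^6)/E$. The Hilbert series of any finitely generated $\Z^n$-graded $\C[Y]$-module, multiplied by $E$, is a Laurent polynomial.
\end{prop}
\begin{pf}
Apply Lemma \ref{window} to $\la z^\rho\prod_c(1-y_c)\ra_0=1$. It gives $H=(1-\tau^6)/E'$ for a polynomial $E'$, and shows that every $E'\la g\ra_0$ is a polynomial. A graded $\C[Y]$-module $N$ is the invariant part of $\C[V]\otimes_{\C[Y]}N$, which has a finite equivariant free resolution. So the second assertion holds with $E'$. It remains to prove $E'=E$.

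By Lemma \ref{cont}, $E'$ is a product of a polynomial in $\pi$ and binomials $1-\eta t^\mu$, where $\eta$ is a root of unity and a multiple of $\mu$ is the degree of a circuit. We take $\mu$ primitive; for $E_7$, where $E'$ is even, we take it primitive among vectors with even sum. Setting $t_i=0$ and using Schwarz's result, we see that the factors of $E'$ and $E$ which omit a variable agree. Call {\it new} the other factors, apart from those which depend on $\pi$ only.

Take $g=z^\rho\prod_{\alpha>0}(1-z^{-\alpha})\prod_{c\notin C}(1-y_c)$ in \eqref{value}. Only $\sigma=1$ contributes to the numerator, since $C$ determines $z$. By \eqref{lead}, $H\prod_{\Lambda}(1-t^\lambda)$ is regular at a generic point of $L_0$, with value $\prod_\alpha(1-z^\alpha)/\prod_{c\notin C}(1-y_c)$. By \eqref{char} this means that $E'/E=1$ on $L_0$. We now compare the factors which depend on $x$.

For $F_4$, the new factors of $E$ which depend on $x$ are the $1-y$ with $y=u^{-1}x^{\pm1},\ u^{-5}x^{\pm1}$. By symmetry, the entries of a new exponent $\mu$ of $E'$ differ by at most $1$. Lemma \ref{circuit} leaves the orbits of $211$, $221$, $322$, $332$. They produce $u^{-a}x^{\pm1}$ with $a=1,3,5,7$. So the first two occur once each, with $\eta=1$, and the others do not occur.

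For $E_7$ the corresponding list is
\[
y=x^{\pm1},\quad x^{\pm2},\quad u^2x^{\pm1},\quad u^{-2}x^{\pm2},\quad u^{-4}x^{\pm1},\quad u^{-6}x^{\pm1}.
\]
The entries of $\mu$ differ by at most $2$, which leaves $211$, $321$, $332$, $433$, $442$, $543$. The last two produce $u^{-6}x^2$ and $u^{-4}x^2$, and are impossible. The factor $1-u^{-2}x^2$ then forces $321$ to occur once, with $\eta=1$. This uses up $u^2x^{\pm1}$ and $u^{-6}x^{\pm1}$, and so excludes $433$. What remains determines the factors with exponents $211$ and $332$, and they are those of $E$.

For $E_6$, the new factors of $E$ form the orbit of $1-t^{2121}$. They divide $E'$ because $2121\in\Lambda$. Any further new factor has $\mu_1=\mu_3$, as do all its images under the symmetries, and this is impossible.

In each case $E'/E$ is a function of $\pi$ alone. It equals $1$ on $L_0$, hence everywhere.
\end{pf}

We set
\[
J(t)=\frac{I(t)}{\prod_{\mu\in M}\Gamma(t^\mu)},\qquad
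\Omega(\tau)=\frac{\Gamma(\tau)\Gamma(\tau^2)\Gamma(\tau^3)}{\Gamma(\tau^6)} .
\]
Since $\Gamma$ has a simple pole at $1$, Theorem \ref{main} says that $J=\Omega(\zeta)$ when $\tau=\zeta$.

\begin{cor}\label{L0}
$J=\Omega(\tau)$ on $L_0$.
\end{cor}
\begin{pf}
Put $\Gamma_0(y)=(1-y)\Gamma(y)$. Then $I=\la z^\rho F\ra_0$ with
\[
F=\Gamma_0(1)^{-r}\prod_c\Gamma_0(y_c)\prod_\alpha\Gamma_0(z^\alpha)^{-1}.
\]
This is a power series in $p,q$ whose coefficients are $W$-invariant Laurent polynomials. By \eqref{value}, $I/H=F$ on $L_0$. Now apply \eqref{char} and Proposition \ref{hilb}.
\end{pf}

\section{\boldmath $q$-Difference relations}\label{S4}
Fix $0<|q|<1$ and put
\[
\omega(z)=z^{-\rho}\,\frac{\prod_{\alpha>0}\theta(z^\alpha;q)}{\prod_c(y_c;q)_\infty},\qquad\la g\ra=\int g\,\omega .
\]
The function $\omega$ is antisymmetric. The expansion of $J$ in $p$ has the form
\begin{equation}\label{expand}
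J=\sum_{j\ge0}p^jJ_j(t),\qquad J_j=\la g_j\ra\prod_{\mu\in M}(t^\mu;q)_\infty ,
\end{equation}
with Laurent polynomials $g_j$ in $z$ and $t$.

\begin{prop}\label{poles}
The function $\la g\ra\,(\tau;q)_\infty(\tau^2;q)_\infty(\tau^3;q)_\infty\prod_{\mu\in M}(t^\mu;q)_\infty$ is holomorphic on $(\C^*)^n$. The function $\la g\ra$ has no pole along $\tau=\zeta$.
\end{prop}
\begin{pf}
The second assertion follows from Lemmas \ref{circuit} and \ref{cont}. Let $t^0$ be a generic point of a polar divisor. The $\mu$ with $(t^0)^\mu\in q^\Z$ form a group $\Z\mu_0$, with $\mu_0\in\N^n$ and $(t^0)^{\mu_0}\in q^{-\N}$. We must bound the order of the pole by the number $m$ of factors $1-t^\mu$ of $E$ with $\mu\in\Z\mu_0$.

Use \eqref{pf}. We keep the factors $\theta(z^\alpha;q)$, and by continuity we replace the rest of the holomorphic part by a Laurent polynomial. Consider one term $S$, and a solution $z^0$ of its equations. Let $K$ be the subgroup of the $(z,t)$-torus cut out by the characters whose value at $(z^0,t^0)$ lies in $q^\Z$. Let $G_0$ be its connected centralizer in $G$, and $V_0=V^K$.

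Move the torus to $z^0$. The numerator is divisible by the Weyl denominator of $G_0$, and all denominator factors belong to weights of $V_0$. Expanding the remaining factor in a Laurent series, we are reduced to Hilbert series of modules of covariants of $(G_0,V_0)$, in the variables $t/t^0$. Their poles have order at most $\dim V_0\git G_0$.

Let $K'=\{t^{\mu_0}=1\}$ be the projection of $K$. Luna's theorem \cite{Lu} states that $U^K\git N_{G'}(K)\to U\git G'$ is finite, for reductive groups $K\subset G'$ acting on an affine variety $U$. With $G'=G\times K'$ it shows that $V_0\git G_0\to Y^{K'}$ is finite. The Hilbert series of $Y^{K'}$ is a function of $t^{\mu_0}$, with a pole of order $\dim Y^{K'}$ at $t^{\mu_0}=1$. By Proposition \ref{hilb}, $\dim Y^{K'}\le m$.
\end{pf}

For $\nu\in Q^\vee$ put $P_\pm=\prod_{\pm w_c(\nu)>0}(y_c;q)_{|w_c(\nu)|}$, where $(y;q)_m=(y;q)_\infty/(q^my;q)_\infty$. Identify $\nu$ with a weight through the scalar product. The shift $z\mapsto zq^\nu$ carries $P_-\omega$ to $q^{-h|\nu|^2/2}z^{-h\nu}P_+\omega$, and for small $t$ it crosses no pole. Hence $\la\ \ra$ annihilates
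\begin{equation}\label{relq}
z^{\sigma\lambda}-\sgn(\sigma)z^\lambda,\qquad z^\lambda P_--q^{\lambda(\nu)-h|\nu|^2/2}z^{\lambda-h\nu}P_+ .
\end{equation}
Let $A$ be the ring obtained from $\C[t]$ by inverting all $1-a\pi$ with $a\in\C$. Let $\mathcal N$ be the quotient of $A[P]$ by the $A$-span of \eqref{relq}.

\begin{lem}\label{rank}
There is a nonzero polynomial $d(t)$ such that $d\,\mathcal N\subset Az^\rho$.
\end{lem}
\begin{pf}
By \eqref{index}, $h\nu=\sum_{w_c(\nu)>0}w_c(\nu)w_c$. For $\nu\ne0$, the second relation therefore expresses $(1-a\pi^j)z^\lambda$, with some $j>0$, through monomials $z^{\lambda+\xi}$. Here $\xi$ runs over finitely many nonzero sums of weights which are negative on $\nu$.

Given a direction in $P\otimes\mathbb R$, choose $\nu$ in the same face of the arrangement $\{w_c=0\}$. Then $|\lambda+\xi|<|\lambda|$ for all large $\lambda$ near that direction. By compactness of the sphere, $\mathcal N$ is finitely generated.

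At $t=0$ the relations describe antisymmetry under the affine Weyl group at level $h$. The only weight inside the fundamental alcove is $\rho$, so $z^\rho$ spans the fibre at $t=0$. Apply Nakayama's lemma.
\end{pf}

\begin{prop}\label{rational}
Each $J_j$ is a rational function of $t$ times a function of $\pi$.
\end{prop}
\begin{pf}
Let $e(t)$ be the holomorphic function of Proposition \ref{poles} for $g=z^\rho$. By Lemma \ref{rank} it suffices to treat $e$, and the ratios $e(q^kt)/e(t)$ are rational for $k\in\Z^n$. We argue as in the Ore--Sato theorem.

Since $e$ has no zeros near the origin, its zero divisor consists of irreducible algebraic hypersurfaces from finitely many orbits of $q^{\Z^n}$. Suppose that the stabilizer of one of them has corank at least $2$ in $\Z^n$. The multiplicity, as a function on the orbit, has finitely supported differences. It is therefore constant outside a finite set. The constant is $0$, as one sees by translating towards the origin. So these components form the divisor of a polynomial $\varphi$ with $\varphi(0)\ne0$.

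Every other component has the form $t^\mu=\mathrm{const}$. By Corollary \ref{L0}, $e$ is a constant multiple of $(\tau^6;q)_\infty$ on $L_0$. Hence $t^\mu$ does not depend on $x$ there. The same holds for the images of $\mu$ under the symmetries, so $t^\mu$ is a power of $\pi$. Thus $(e/\varphi)(qt)/(e/\varphi)(t)$ is a rational function of $\pi$. Iterating, we find that $e/\varphi$ is a function of $\pi$.
\end{pf}

For a function $\Phi(z,t)$, let $\Res_k\Phi$ be the restriction to $L_k$ of $\Phi\prod_{c=(i,w)\in C}(1-q^{k_i}y_c)$. Put
\begin{equation}\label{Theta}
\Theta_k(u,x)=\frac{\sum_{\gamma\in Q^\vee}\Res_k\Delta(zq^\gamma;t)}{\prod_{\mu\in M\setminus\Lambda}\Gamma(t^\mu)} .
\end{equation}
A term vanishes unless $w(\gamma)\le k_i$ for all $(i,w)\in C$. By (B) the sum terminates. We call $k$ {\it admissible} if $d$ does not vanish identically on $L_k$.

\begin{prop}\label{sum}
For admissible $k$ one has, on $L_k$,
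\begin{equation}\label{res}
\la g\ra\prod_{\lambda\in\Lambda}(1-q^{\lambda\cdot k}t^\lambda)=\sum_{\sigma\in W}\sum_{\gamma\in Q^\vee}\Res_k\,(g\omega)\big(\sigma(zq^\gamma)\big).
\end{equation}
Consequently $J=\mathrm{const}\cdot\Theta_k$ on $L_k$, with a constant independent of $(u,x)$.
\end{prop}
\begin{pf}
The right-hand side of \eqref{res} annihilates \eqref{relq}, because it is a sum over a full orbit of $W\ltimes Q^\vee$. By Lemma \ref{rank} it suffices to find one $g$ for which both sides are equal and nonzero.

Take for $g$ the product of all factors $1-q^by_c$ with $0\le b\le b_0$, except those with $c=(i,w)\in C$ and $b=k_i$. For large $b_0$ only the term $\sigma=1$, $\gamma=0$ survives on the right. It is nonzero by (A), and it equals the left-hand side by \eqref{lead}. The last assertion follows by applying \eqref{res} to each power of $p$.
\end{pf}

\section{Poles of the terminating sums}\label{S5}
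In this section $k$ is admissible, and $p,q$ are multiplicatively independent. Proposition \ref{poles} controls only those poles of $\Theta_k$ which stay in a bounded region as $p\to0$. We transfer this information to all other points through a local model.

Let $b=(z^0,t^0)$ be a point of $L_k$. Call a monomial $y$ in $(z,t)$ {\it integral of level $m$} at $b$ if $y(b)\in p^\Z q^m$. In that case put $\ell(y)=\log(y/y(b))$. Denote by $m_c$ and $m_\alpha$ the levels of the integral $y_c$ and $z^\alpha$. Define
\[
\Pi_\gamma=\frac{\prod_{m_\alpha+\alpha(\gamma)\le0}\ell(z^\alpha)}{\prod_{m_c+w_c(\gamma)\le0}\ell(y_c)},\qquad
e_b=\prod_{\mu}\ell(t^\mu).
\]
The first two products run over integral roots and labels. The last runs over the $\mu\in M\setminus\Lambda$ for which $t^\mu$ is integral of level $\le0$.

Put $\xi=\log(z/z^0)$. The maps
\[
s_\alpha:(\xi,\gamma)\longmapsto(s_\alpha\xi,\ s_\alpha\gamma-m_\alpha\alpha^\vee)\qquad(\alpha\text{ integral})
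\]
generate a finite group $W_b$. It acts on families $F=(F_\gamma)_{\gamma\in Q^\vee}$ of germs at $b$ of functions of $(z,t)$, and the family $\Pi$ is invariant. We put
\[
[F]_b=e_b\sum_{\gamma}F_\gamma\,\Pi_\gamma\prod_{c\in C}\ell(y_c)\ \Big|_{L_k}.
\]

\begin{lem}\label{local}
Suppose that $\tau(b)=\zeta$. If $F$ is a $W_b$-invariant family of holomorphic germs, then $[F]_b$ is holomorphic.
\end{lem}
\begin{pf}
Poles can only lie on the curves of $L_k$ through $b$ on which some $\ell(y_c)$ vanishes. Let $b'$ be a generic point of such a curve. The factors of $\Pi_\gamma$ which are not integral at $b'$ can be absorbed into $F$, and the resulting family is $W_{b'}$-invariant. So it suffices to prove the assertion of the lemma at $b'$.

The curve is $\chi=\eta q^s$. Here $\chi$ is a primitive monomial in $(u,x)$, $s$ is rational, and $\eta$ has some finite order $m$ in $\C^*/p^\Z$. The assertion at $b'$ depends only on which monomials are integral, and on their levels. These data do not change if $\eta$ is replaced by $e^{2\pi i/m}$. We may therefore assume that all integral monomials have values in $q^\Z$. After this replacement $\tau(b')$ is either generic or equal to $\zeta$.

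We claim that $W_{b'}$ is then the full stabilizer of the point $z'=z(b')$ in $W\ltimes Q^\vee$. Let $\sigma\in W$ fix $z'$ modulo $q^{Q^\vee}$. As $b'$ is generic, $\sigma$ fixes the direction of the curve. So it lies in the Weyl group of one of the subsystems in (C), and permutes the weights $\epsilon$ of the standard representation of each component. These weights extend to $P$, hence $(z')^{\sigma\epsilon-\epsilon}\in q^\Z$. Since $\sigma\epsilon-\epsilon$ is zero or a root, $\sigma$ is a product of reflections in integral roots. This proves the claim.

It follows that any invariant family can be approximated, to any order and for finitely many $\gamma$, by a family $f(zq^\gamma,t)$ with $f$ a $W$-invariant Laurent polynomial. Let $\Delta_0$ be $\Delta$ at $p=0$. Then $\Delta_0(zq^\gamma;t)=F^0_\gamma\Pi_\gamma$ for an invariant family $F^0$ of units. Hence it is enough to take $F_\gamma=f(zq^\gamma,t)F^0_\gamma$. By \eqref{res}, $[F]_{b'}$ is then a unit times the restriction to $L_k$ of
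\[
\prod_{\mu\in M}(t^\mu;q)_\infty\int f\Delta_0 .
\]
This is holomorphic at $b'$ by Proposition \ref{poles}.
\end{pf}

Fix $u_0$ such that $\tau=\zeta$ on the line $u=u_0$ of $L_k$. Let $W^0$ be the group attached to a generic point of this line. It is generated by reflections in roots for which $z^\alpha$ is independent of $x$ and lies in $q^\Z$ on the line. Lemma \ref{local} has the following consequence.
\begin{quote}
$(*)$ If $F$ is holomorphic, $W^0$-invariant and divisible by $\tau-\zeta$, then $[F]_b$ vanishes identically on the line.
\end{quote}
This will be needed because single terms of \eqref{Theta} may be singular along the line.

\begin{prop}\label{hol}
$\Theta_k(u_0,x)$ is holomorphic for $x\in\C^*$.
\end{prop}
\begin{pf}
Let $b$ be any point of the line. Comparing the zeros of the theta functions, we have
\[
\frac{\Delta(zq^\gamma;t)}{\Delta(z;t)}=F_\gamma\,\frac{\Pi_\gamma}{\Pi_0}
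\]
for a family $F$ of units. By \eqref{char}, the term $\gamma=0$ of \eqref{Theta} is $\Omega(\tau)$ times a quotient of theta functions. The same comparison shows that this term is a unit times $e_b\Pi_0\prod_C\ell(y_c)$. Hence $\Theta_k$ is a unit times $[F]_b$.

Let $\alpha$ be integral at $b$. The symmetry of $\Delta$ and \eqref{ell} show that $s_\alpha F=v_\alpha F$ on the hypersurface $\tau=\zeta$, with a unit $v_\alpha$ independent of $\gamma$. If $s_\alpha\in W^0$, no shift by $p$ is involved, and this holds for all $\tau$. There is a $\gamma$ with $\alpha(\gamma)=-m_\alpha$. It is fixed by $s_\alpha$, so $v_\alpha(b)=1$.

Consequently the average of $F$ over $W^0$ is a unit multiple of $F$. We may thus assume that $F$ is $W^0$-invariant. Likewise its average $\bar F$ over $W_b$ equals $vF$ on $\tau=\zeta$, for a $W^0$-invariant unit $v$, which we extend invariantly off the hypersurface. By $(*)$ we have $v[F]_b=[\bar F]_b$ on the line. The right-hand side is holomorphic at $b$ by Lemma \ref{local}.
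\end{pf}

\section{Proof of the integral formulas}\label{S6}
We keep the assumptions of Section \ref{S5}, and first show that $\Theta_k(u_0,x)$ is constant.

Write the term $\gamma=0$ of \eqref{Theta}, up to a constant, as $\prod_j\Gamma(y_j)^{\varepsilon_j}$ with $\varepsilon_j=\pm1$. Put
\[
\mathcal A=\sum_j\varepsilon_j\Big(\log|y_j|-\tfrac12\log|pq|\Big)^3 .
\]
As a function of $x$, this term is a product of factors $(\Gamma(q^ay)/\Gamma(y))^{\pm1}$. Under $y\mapsto p^my$, the ratio $\Gamma(q^ay)/\Gamma(y)$ is multiplied by $(-y)^{-am}q^{-am(a-1)/2}p^{-am(m-1)/2}$. Hence under $x\mapsto px$ the term acquires a monomial multiplier $\kappa$ with
\[
\log|\kappa|=-\frac{\mathcal A(u,px)-\mathcal A(u,x)}{6\log|p|\log|q|}.
\]
Suppose that $|\tau|=1$. Then the dependence of $\mathcal A$ on $z$ cancels by \eqref{index}, and its dependence on $t$ cancels by \eqref{power}. So $|\kappa|=1$ on the line $u=u_0$.

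The substitution $x\mapsto px$ sends $z$ to $zp^\nu$ for some $\nu\in Q^\vee$. By \eqref{ell}, the term $\gamma$ acquires the multiplier $\kappa\,\tau^{-6(\gamma,\nu)}$. The roots defining $W^0$ vanish on $\nu$. So the family $\tau^{-6(\gamma,\nu)}-1$ is $W^0$-invariant, and it is divisible by $\tau-\zeta$. From $(*)$ we obtain
\[
\Theta_k(u_0,px)=\kappa\,\Theta_k(u_0,x).
\]
By Proposition \ref{hol}, $\Theta_k(u_0,x)$ is a bounded holomorphic function on $\C^*$, hence a constant. This holds for all generic $p$. By Proposition \ref{sum}, every coefficient $J_j$ in \eqref{expand} is therefore constant on the line.

Now let $B=\{\pi=\pi_0\}$ be a connected component of the hypersurface $\tau=\zeta$. By Propositions \ref{poles} and \ref{rational}, $J_j$ is a regular rational function on $B$. The fibres of the map $t\mapsto(t^\lambda)_{\lambda\in\Lambda}$ on $B$ are finite unions of lines in the direction of $x$. The torus $L_k$ contains such a line over the point $(q^{-\lambda\cdot k})_{\lambda\in\Lambda}$. These points are Zariski dense, and those coming from non-admissible $k$ lie in a proper subvariety. So the admissible lines are Zariski dense in $B$, and $J_j$ is constant in the direction of $x$ throughout $B$.

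This direction is $(1,-1,0)$ for $F_4$ and $E_7$, and $(1,0,-1,0)$ for $E_6$. Its images under the symmetries span the tangent space of $B$. Hence $J$ is constant on $B$. Since $B$ meets $L_0$, Corollary \ref{L0} identifies the constant as $\Omega(\zeta)$. We have worked with small $p$, and the result extends to all $|p|<1$ by analytic continuation. Theorem \ref{main} is proved.

\begin{thebibliography}{99}
\bibitem{Ao} K.~Aomoto, $q$-analogue of de Rham cohomology associated with Jackson integrals I. Proc. Japan Acad. Ser. A {\bf 66} (1990), 161--164.
\bibitem{Cho} P.~Cho, Moduli in exceptional SUSY gauge theories. Phys. Rev. D {\bf 57} (1998), 5214; arXiv:hep-th/9712116.
\bibitem{GN} B.~Grinstein and D.~R.~Nolte, Systematic study of theories with quantum modified moduli II. Phys. Rev. D {\bf 58} (1998), 045012; arXiv:hep-th/9803139.
\bibitem{Ito} M.~Ito, Askey--Wilson type integrals associated with root systems. Ramanujan J. {\bf 12} (2006), 131--151.
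\bibitem{IN1} M.~Ito and M.~Noumi, Derivation of a $BC_n$ elliptic summation formula via the fundamental invariants. Constr. Approx. {\bf 45} (2017), 33--46.
\bibitem{IN2} M.~Ito and M.~Noumi, Elliptic extension of Gustafson's $q$-integral of type $G_2$. Adv. Math. {\bf 370} (2020), 107211.
\bibitem{Lu} D.~Luna, Adh\'erences d'orbite et invariants. Invent. Math. {\bf 29} (1975), 231--238.
\bibitem{OS} T.~Okazaki and D.~J.~Smith, 3d exceptional gauge theories and boundary confinement. J. High Energy Phys. (2023); arXiv:2308.14428.
\bibitem{Ra1} E.~M.~Rains, Transformations of elliptic hypergeometric integrals. Ann. of Math. {\bf 171} (2010), 169--243.
\bibitem{Ra2} E.~M.~Rains, Multivariate quadratic transformations and the interpolation kernel. SIGMA {\bf 14} (2018), 019.
\bibitem{RW} H.~Rosengren and S.~O.~Warnaar, Elliptic hypergeometric functions associated with root systems. arXiv:1704.08406.
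\bibitem{Sch} G.~W.~Schwarz, Representations of simple Lie groups with regular rings of invariants. Invent. Math. {\bf 49} (1978), 167--191.
\bibitem{SvB} \v S.~\v Spenko and M.~Van den Bergh, Non-commutative resolutions of quotient singularities for reductive groups. Invent. Math. {\bf 210} (2017), 3--67.
\bibitem{Sp} V.~P.~Spiridonov, On the elliptic beta function. Russian Math. Surveys {\bf 56} (2001), 185--186.
\bibitem{SV1} V.~P.~Spiridonov and G.~S.~Vartanov, Elliptic hypergeometry of supersymmetric dualities. Comm. Math. Phys. {\bf 304} (2011), 797--874.
\bibitem{SV2} V.~P.~Spiridonov and G.~S.~Vartanov, Superconformal indices of $\mathcal N=4$ SYM field theories. Lett. Math. Phys. {\bf 100} (2012), 97--118; arXiv:1005.4196.
\end{thebibliography}
\end{document}
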